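# Resonant tori need not leave any lower-dimensional torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonant invariant torus of an integrable Hamiltonian system is foliated by tori of smaller dimension. It has long been conjectured that some of them survive every small perturbation, however degenerate. We give counterexamples. For a nondegenerate indefinite quadratic Hamiltonian, an arbitrarily small entire perturbation destroys all the tori of a resonance in a prescribed bounded region, for all nonresonant frequencies at once. For free rotators, any Diophantine frequency with at least two components, and any resonance of multiplicity at least three, arbitrarily small analytic perturbations leave no torus of that frequency that is Hölder-close to an unperturbed one. We also obtain negative results in multiplicities one and two, including Newton's equations with quasi-periodic forcing.

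## 1. The problem and the results

### 1.1 The problem

Sansottera, Danesi, Penati and Paleari [SDPP] ask which periodic orbits of a resonant torus survive when the averaged perturbation has degenerate critical points. This is the one-frequency case of a question that goes back to Poincaré: does a resonant torus always leave something behind?

We use angle–action variables $(\theta,x,I,y)\in\mathbb T^d\times\mathbb T^m\times\mathbb R^d\times\mathbb R^m$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$. Suppose that $H_0(I,y)$ has an invariant torus with frequency vector $(\omega,0)$, where $\omega\in\mathbb R^d$ is nonresonant. This torus is foliated by the $d$-tori $x=\text{const}$. The number $m$ is the multiplicity of the resonance.

**Definition.** An *$\omega$-torus* of a Hamiltonian $H$ is a continuous map
$$K(\psi)=(\psi+u(\psi),\,x(\psi),\,I(\psi),\,y(\psi)),\qquad \psi\in\mathbb T^d,$$
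with $u$ valued in $\mathbb R^d$ and $x$ in $\mathbb R^m$, such that every curve $t\mapsto K(\psi+\omega t)$ is an orbit of $H$.

We write $[K]_\alpha$ for the $\alpha$-Hölder seminorm of $(u,x,I,y)$. It vanishes on the unperturbed tori. For integer vectors, $|l|=\sum|l_j|$. The vector $\omega$ is *Diophantine* if $|l\cdot\omega|\ge\gamma|l|^{-\tau}$ for some $\gamma,\tau>0$ and all $l\ne0$. Finally, $\|f\|_\sigma$ is the supremum of $|f|$ on the complex domain $|\mathrm{Im}\,\theta_j|,|\mathrm{Im}\,x_j|,|I_j|,|y_j|\le\sigma$.

### 1.2 Previous results

* **Periodic orbits ($d=1$).** For convex $H_0$, at least $m+1$ orbits survive every small perturbation (Bernstein and Katok [BK]). The normal form of [SDPP] locates and continues degenerate orbits.
* **Nondegenerate perturbations.** Persistence was proved by Treshchev [T], Cheng and Wang [CW], Cong, Küpper, Li and You [CKLY], and Li and Yi [LY]. Qian, Li and Yang [QLY] allow the nondegeneracy to appear at a higher order.
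* **Arbitrary perturbations, $m=1$.** The convex case is due to Cheng [C1, C2]. Saddle-type $H_0$ is treated in [PK, CFG], and forced systems in [CG1].
* **No nondegeneracy assumption, $m\ge2$.** Corsi and Gentile [CG2] prove that $\ddot x=-\varepsilon\partial_xf(\omega t,x)$ has an $\omega$-torus when $f$ is even in its first argument. Trujillo's preprint [Tr] treats saddle-type $H_0$; see §1.4.

Three conjectures accompany these results.

**(C1)** At least $m+1$ tori "always survive in a nondegenerate system" (Kappeler and Pöschel [KP], as quoted in [QLY]). A more cautious version assumes convexity and asks only for most frequencies [CG2].

**(C2)** For convex $H_0$ and a prescribed Diophantine $\omega$, at least one torus survives every small perturbation. In the words of [CG2], assumptions on the perturbation "are commonly believed to be unnecessary".

**(C3)** The cancellation that [CG2] derives from evenness holds in general, so that this hypothesis can be dropped [CG2].

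I know of no earlier counterexample to any of them.

### 1.3 New results

**Theorem 1.** *Let $d=4$ and $H_0=I_1I_3+I_2I_4+\sum_{j\le m/2}y_jy_{j+m/2}$.*

*(a) Let $m=4$. There is an explicit real entire function $f$ with the following property. For every nonresonant $\omega$, there is a dense $G_\delta$ set of $\varepsilon\in\mathbb R$ for which $H_0+\varepsilon f$ has no $\omega$-torus at all.*

*(b) Let $m=8$. For all $R,\kappa>0$ there is a real entire $f$ with $\|f\|_R<\kappa$ such that $H_0+f$ has no $\omega$-torus in $\{|I_j|,|y_j|\le R\}$, for any nonresonant $\omega$.*

The Hessian of $H_0$ and its $y$-block are both invertible. These are the conditions on $H_0$ in [CKLY] and in Theorem 1.1 of [QLY]. So (C1) is false for nondegenerate systems, and by (b) discarding a set of frequencies does not restore persistence under all small perturbations.

For the convex case, let $M$ be any symmetric $d\times d$ matrix and put
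$$H_M=\omega\cdot I+\tfrac12MI\cdot I+\tfrac12|y|^2 .$$
The choice $M=\mathrm{Id}$ gives free rotators near the momentum $(\omega,0)$. The choice $M=0$ gives quasi-periodically forced rotators.

**Theorem 2.** *Let $d\ge2$, $m\ge3$, $0<\alpha\le1$, and let $\omega$ be Diophantine. There are $\sigma>0$ and real-analytic functions $f_j(\theta,x,y)$, quadratic in $y$, with $\|f_j\|_\sigma\to0$ and the following property. For every $L$ and all large $j$, the Hamiltonian $H_M+f_j$ has no $\omega$-torus with $[K]_\alpha\le L$.*

In particular, no $\omega$-torus is $C^1$-close to an unperturbed one.

**Corollary.** *Under the same hypotheses, there are a single $F\in C^\infty$ and $\varepsilon_j\to0$ such that $H_M+\varepsilon_jF$ has no $\omega$-torus with $[K]_\alpha\le j$.*

**Theorem 3.** *Let $d\ge2$ and let $\omega$ be Diophantine. Consider either*

* *(I) $M=\mathrm{Id}$, $m\ge1$, and perturbations $f(\theta,x,I)$, or*
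* *(II) $M=0$, $m\ge2$, and perturbations $f(\theta,x)$, that is, the equation $\ddot x=-\partial_xf(\omega t,x)$.*

*(a) There are $f_j\to0$ in $C^\infty$ such that, for any $\alpha,L$ and all large $j$, the Hamiltonian $H_M+f_j$ has no $\omega$-torus with $[K]_\alpha\le L$. In case (II), it has no continuous $\omega$-torus with $\operatorname{osc}x\le c_0$, for a fixed $c_0>0$.*

*(b) For any $\sigma,s>0$ there are real-analytic $f_j$ with $\|f_j\|_\sigma\to0$ such that, for any $L$ and all large $j$, no $\omega$-torus of $H_M+f_j$ has the Fourier coefficients of $(u,x,I,y)$ bounded by $Le^{-s|l|}$ for $l\neq0$.*

All these results persist after adding uncoupled transverse oscillators, as in the setting of [SDPP].

### 1.4 Scope

Theorem 2 disproves (C2), and Theorem 3(II) disproves (C3), in the usual form of a KAM theorem. In that form the smallness threshold depends only on a norm of $f$, and the torus comes with a bound. A bound is needed to distinguish continuations from unrelated tori: even a pendulum has librations of frequency $l\cdot\omega$, and these are $\omega$-tori.

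Two questions are not settled here. One is the convex version of (C1) for most frequencies. The other is whether (C2) and (C3) hold for one fixed analytic $f$ when the threshold for $\varepsilon$ may depend arbitrarily on $f$.

The results also bear on two statements in the literature.

* According to [CG2, Tr], the paper [C1] gives a torus of prescribed frequency when $H_0$ is convex and $m=1$. Theorem 3(I) does not contradict bare existence. It shows that the torus cannot be bounded in a complex strip independently of $f$.
* Theorem 2 allows $M<0$. For $m\ge3$ it is therefore incompatible with the uniform estimates claimed in [Tr]. The normal form used there has no term bilinear in $x$ and $y$, and such a gyroscopic term drives our example.

## 2. Proof of Theorem 1

We use the classical cotangent lift of a vector field, whose momentum equation is linear. We choose the field so that it has linear centres but no closed orbits, even after a constant is added to it.

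Let $m=4$. Split the variables into pairs: $\theta=(\vartheta,\tilde\vartheta)$, $I=(J,\tilde J)$, $x=(\xi,\tilde\xi)$, $y=(v,\tilde v)$. Then $H_0=J\cdot\tilde J+v\cdot\tilde v$. Put
$$X(\xi)=\tfrac12\big(\sin2\xi_2,\ \sin^32\xi_2-\sin2\xi_1\big),$$
$$f=v\cdot X(\xi)+\delta\big[\cos(\xi_1-s(\tilde J))+\cos\xi_2\big]+G(\vartheta)\sin\xi_1, \tag{1}$$
where $s$ is a real polynomial and $G$ is real with zero mean.

**Lemma 1.** *Suppose $\varepsilon\delta\ne0$ and $H_0+\varepsilon f$ has an $\omega$-torus. Put $\varpi=(\omega_1,\omega_2)$ and $s=s(\varpi)$. Then, for all $k\in\mathbb Z^2$,*
$$|\cos s|\,|\hat G_k|\le\big|(k\cdot\varpi/\varepsilon)^2-\cos2s\big|\,\sup|v_2| .$$

*Proof.* The momenta $\tilde J,\tilde v$ are conserved, so they are constant on the torus. Since $\dot\vartheta=\tilde J$, we have $\tilde J=\varpi$ and $\vartheta=(\psi_1,\psi_2)+\text{const}$.

Put $q=2\xi$ and $c=2\tilde v/\varepsilon$. Let primes denote derivatives with respect to $\varepsilon t$. The equation $\dot\xi=\tilde v+\varepsilon X(\xi)$ becomes
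$$q_1'=c_1+\sin q_2,\qquad q_2'=c_2-\sin q_1+\sin^3q_2 .$$
The function $\Lambda=c_1q_2-\cos q_2-(c_2-c_1^3)q_1-\cos q_1$ on $\mathbb R^2$ satisfies
$$\Lambda'=(c_1+\sin q_2)(c_1^3+\sin^3q_2)\ge0 .$$
A monotone quasi-periodic function is constant. Hence $\sin q_2\equiv-c_1$, so $q_1'=0$ and $\xi$ is constant.

The time derivative of $\tilde\xi$ is $v$, so $v$ has zero mean. Averaging the equation for $v$ now gives $\sin(\xi_1-s)=\sin\xi_2=0$. At such a point that equation reads
$$v_1'=v_2\cos2s\mp G(\vartheta)\cos s,\qquad v_2'=-v_1 .$$
Thus $v_2''+v_2\cos2s=\pm G(\vartheta)\cos s$. Take the Fourier coefficient of index $(k,0)$. ∎

**Proof of (a).** Take $\delta=1$, $s=0$ and $G=\sum_{k\ne0}e^{-|k|^2}e^{ik\cdot\vartheta}$. By Lemma 1, there is no $\omega$-torus when $\varepsilon\neq 0$ and
$$\inf_{k\ne0}\,e^{|k|^2}\,\big|(k\cdot\varpi)^2-\varepsilon^2\big|=0 .$$
These $\varepsilon$ form a $G_\delta$ set, which contains the dense set $\{k\cdot\varpi:k\ne0\}$. ∎

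**Proof of (b).** Take two copies of the variables $(\xi,\tilde\xi,v,\tilde v)$. The perturbation is $\varepsilon(f^{(1)}+f^{(2)})$, where $f^{(i)}$ is (1) in the $i$-th copy, with common $G,\delta$ and with a polynomial $s_i$. The proof of Lemma 1 applies to each copy. We choose the data in four steps.

1. Fix $\varepsilon>0$ with $\varepsilon\|v\cdot X\|_R<\kappa/6$.
2. For each unit vector $e\in\mathbb R^2$ there is an integer vector $k\ne0$ with $2R|k\cdot e|<\varepsilon$. By compactness, the disc $|\varpi|\le2R$ can be cut into consecutive closed sectors $S_1,\dots,S_{2n}$, with integer vectors $k_j\ne0$ such that $|k_j\cdot\varpi|\le\varepsilon$ on $S_j$. Let $G$ have Fourier coefficient $c>0$ at each $\pm k_j$ and zero elsewhere. Take $c$ so small that $\varepsilon\|G\sin\xi_1\|_R<\kappa/6$.
3. Sectors with $j\equiv i\pmod 2$ meet only at the origin. So the functions $\frac12\arccos\big((k_j\cdot\varpi/\varepsilon)^2\big)\in[0,\pi/4]$ define a continuous function on their union. Approximate it by a polynomial $s_i$ such that, on each of these sectors,
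$$\cos s_i>\tfrac12,\qquad \big|(k_j\cdot\varpi/\varepsilon)^2-\cos2s_i\big|<c/(2R).$$
4. Choose $\delta>0$ so small that the term containing $\delta$ in each $\varepsilon f^{(i)}$ has norm less than $\kappa/6$.

The perturbation has norm less than $\kappa$. An $\omega$-torus in the given region has $\varpi=\tilde J\in S_j$ for some $j$. Lemma 1, applied to the copy $i\equiv j\pmod 2$, gives $\sup|v_2|>R$. This is a contradiction. ∎

## 3. Preliminaries for Theorems 2 and 3

From now on $\omega$ is Diophantine. The continued fraction of $\omega_1/\omega_2$ gives a sequence of primitive vectors $k\in\mathbb Z^d$, with $|k|\to\infty$, such that
$$\varepsilon:=k\cdot\omega\quad\text{satisfies}\quad\gamma|k|^{-\tau}\le\varepsilon\le C/|k| .$$
Our perturbations are indexed by these $k$, and $|k|$ is always large. Put
$$\partial_\omega=\omega\cdot\partial_\psi,\qquad D=\varepsilon^{-1}\partial_\omega,\qquad\eta=e^{-\sigma|k|},\qquad a=\frac{\alpha}{4(\alpha+d+2\tau)} .$$
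Note that $De^{ik\cdot\psi}=ie^{ik\cdot\psi}$.

We write $\|\cdot\|$ and $\langle\cdot\rangle$ for the supremum norm and the mean on $\mathbb T^d$. Constants may depend on $L$ and on the fixed data, but never on $k$ or on the torus.

**Lemma 2.** *For $v\in C^\alpha(\mathbb T^d)$, $l_0\in\mathbb Z^d$ and $R\ge1$,*
$$\|v-\hat v_{l_0}e^{il_0\cdot\psi}\|\le C[v]_\alpha R^{-\alpha}+CR^d\max_{|l|\le R,\ l\ne l_0}|\hat v_l| . \tag{2}$$
*If $0<\delta\le1$ and either $\partial_\omega v$ or $\partial_\omega^2v$ is continuous and $O(\delta)$, then*
$$\operatorname{osc}v\le C(1+[v]_\alpha)\,\delta^{4a}. \tag{3}$$

*Proof.* A Fourier mode of $v$ is an average of translates of $v$ with weights of modulus one. Removing it therefore at most doubles $[v]_\alpha$.

Let $\chi$ be a Schwartz function of integral one whose Fourier transform is supported in $\{|l|\le1\}$. Convolution with $R^d\chi(R\,\cdot)$ changes a function by at most $CR^{-\alpha}$ times its Hölder seminorm, and it produces a trigonometric polynomial of degree at most $R$. This gives (2).

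For (3), use $|\hat v_l|\le C\delta|l|^{2\tau}$ and take $l_0=0$, $R=\delta^{-1/(\alpha+d+2\tau)}$. ∎

In all our examples, $\partial_\omega^2(k\cdot u)=O(\eta)$ on every $\omega$-torus. If $[u]_\alpha\le L$, then (3) gives $\operatorname{osc}(k\cdot u)\le C|k|\eta^{4a}\to0$. Consequently
$$\big|\langle e^{-ik\cdot\psi}\cos(k\cdot\theta(\psi))\rangle\big|=\tfrac12+o(1). \tag{4}$$

We shall use Hamiltonians of the form
$$\omega\cdot I+\tfrac12MI\cdot I+\varepsilon^2\mathcal H(\theta,x,y/\varepsilon). \tag{5}$$
With $Y=y/\varepsilon$, an $\omega$-torus satisfies $Dx=\partial_Y\mathcal H$ and $DY=-\partial_x\mathcal H$.

**Lemma 3.** *Let $\mathcal H=h+\mathcal R$, where $h=\frac12|Y-A(x)|^2+W(x)$ is smooth and fixed, $W$ is a Morse function on $\mathbb T^m$, and*
$$|\partial_Y\mathcal R|\le C\sqrt\varepsilon\,(1+|Y|),\qquad|\partial_x\mathcal R|\le C\sqrt\varepsilon\,(1+|Y|)^2 .$$
*For every $\omega$-torus with $\operatorname{osc}x\le L$, there is an equilibrium $p$ of $h$ such that*
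$$\|(x,Y)-p\|\le C\big(\sqrt{\operatorname{osc}x}+\sqrt\varepsilon\big).$$
*If $[x]_\alpha\le L$, then $\|(x,Y)-p\|\le C\varepsilon^{2a}$.*

*Proof.* Put $v=Y-A(x)$ and $V=1+\|v\|$. For a bounded matrix function $B$,
$$Dx=v+O(\sqrt\varepsilon V),\qquad Dv=B(x)v-\nabla W(x)+O(\sqrt\varepsilon V^2).$$
Integrating the first equation over a time $T$ gives
$$\|v\|\le T^{-1}\operatorname{osc}x+CTV(1+\sqrt\varepsilon V)+C\sqrt\varepsilon V .$$
Take $T=c/(1+\sqrt\varepsilon V)$ with $c$ small. For small $\varepsilon$ this yields $V\le C$. Optimizing over $T$ then gives $\|v\|\le C(\sqrt{\operatorname{osc}x}+\sqrt\varepsilon)$.

Averaging the second equation gives the same bound for $|\nabla W(\langle x\rangle)|$. Since $W$ is Morse, the first assertion follows. Finally $\partial_\omega x=O(\varepsilon)$, so (3) gives $\operatorname{osc}x\le C\varepsilon^{4a}$ when $[x]_\alpha\le L$. ∎

## 4. A magnetic system with isochronous spheres

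By Lemma 3, it is enough to destroy the tori near each equilibrium of $h$. A magnetic term can give every equilibrium an oscillating mode of frequency one, by classical gyroscopic stabilization. We shall force that mode at resonance.

A nonlinear oscillator normally escapes a resonance because its frequency changes with its amplitude. We therefore need exactly isochronous families of orbits, in a system that is analytic on the whole torus. We close each family into a sphere joining two equilibria.

**Lemma 4.** *Let $G$ be real-analytic on an open set $U\subset\mathbb T^m$, with compact zero set $Z$ having empty interior. Let $\Psi\in C^\infty(\mathbb T^m)$ be analytic on $U$. There is an analytic function $\tilde\Psi$ on $\mathbb T^m$, arbitrarily $C^2$-close to $\Psi$, such that $\tilde\Psi-\Psi$ is an analytic multiple of $G$ on $U$.*

*Proof.* We use Cartan's Theorems A and B [Ca]: a coherent real-analytic sheaf on $\mathbb T^m$ is generated by its global sections and has vanishing $H^1$.

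Let $\mathcal J$ be the ideal sheaf equal to $G\mathcal O$ on $U$ and to $\mathcal O$ off $Z$. It is locally free, hence coherent. The function $\Psi$ defines a section of $\mathcal O/\mathcal J$, which lifts to a global analytic function $\Psi_1$.

Finitely many global sections $G_i$ generate $\mathcal J$. A partition of unity gives $\Psi=\Psi_1+\sum c_iG_i$ with smooth $c_i$. Replace the $c_i$ by nearby trigonometric polynomials. ∎

**Proposition 5.** *Let $m\ge3$ and $N\ge2$. There are analytic $A,W$ on $\mathbb T^m$, with $W$ Morse, such that $h=\frac12|Y-A|^2+W$ has the following properties.*

1. *All equilibria lie on a finite disjoint union $\Sigma$ of invariant analytic 2-spheres, on which the flow is $2\pi$-periodic.*
2. *At each equilibrium $p$, the vector field is linear up to $O(|(x,Y)-p|^{N+1})$. Its linear part is a symplectic direct sum of planes. One of them is $T_p\Sigma$, on which $w=(x_1-p_1)+i(x_2-p_2)$ is a coordinate and $w'=iw$. Each of the others has eigenvalues $\pm i/2$ or $\pm1/2$.*
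3. *There are $2m-2$ analytic functions on $\mathbb T^m\times\mathbb R^m$, affine in $Y$, which vanish on $\Sigma$ and have independent differentials there.*

*Proof.* Fix a large integer $Q$.

**Step 1: the spheres and the potential.** The critical points of $\cos2x_1+\cos x_2+\dots+\cos x_m$ come in pairs with equal value and equal index. Choose disjoint balls in $\mathbb T^m$, one for each pair. In each ball use coordinates centred at its centre, put $w=x_1+ix_2$, and define
$$\nu_3=|w|^{2Q}+x_3^2-r_0^{2Q},\qquad\nu_j=x_j\ \ (j\ge4),\qquad S=\{\nu_3=\dots=\nu_m=0\},$$
with $r_0>0$ small. Each $S$ is an analytic sphere of revolution with two poles, where $w=0$.

A nondegenerate quadratic form in at least three variables is definite on some plane. Also, finitely many disjoint oriented coordinate discs can be moved to any other such collection by a diffeomorphism of $\mathbb T^m$. By the Morse lemma we therefore obtain a smooth Morse function $W^0$ whose critical points are exactly the poles, and which near each pole $p$ of $S$ equals
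$$c_S-\frac\mu2|w|^2+\frac18\sum_{j\ge3}\pm(x_j-p_j)^2 . \tag{6}$$
Here the constants $c_S$ and $\mu\in\{\frac12,-\frac12\}$ depend only on $S$.

Call a quantity *negligible* if it vanishes at the poles to order at least $2Q-C_0$, where $C_0$ is an absolute constant.

Apply Lemma 4 to $W^0$, with $G=|w|^{2Q}+\sum_{j\ge3}(x_j-p_j)^{2Q}$ near each pole. We get an analytic Morse function $W$ with the same critical points, and $W-W^0$ is negligible. On $S$ near a pole, $x_3-p_3$ and $G$ are analytic multiples of $|w|^{2Q}$. Hence
$$U=(W-c_S)/|w|^2$$
is analytic on all of $S$, and $U+\mu/2$ is negligible.

**Step 2: the periodic flow.** Let $R_\phi$ be the rotation of $w$ by the angle $\phi$, with generator $\partial_\phi$. Define $F>\max_\phi U\circ R_\phi$ on $S$ by
$$\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{\sqrt{2(F-U\circ R_\phi)}}=1 .$$
The integral decreases strictly from $+\infty$ to $0$ as $F$ increases. So $F$ exists, is unique and rotation invariant, and is analytic by the implicit function theorem. Put
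$$\varphi=\sqrt{2(F-U)},\qquad X=\varphi\,\partial_\phi .$$
The flow $X^t$ is $2\pi$-periodic. The energy $E=\frac12|X|^2+W=c_S+F|w|^2$ is constant on its orbits. Both $\varphi-1$ and $F-\frac{1-\mu}2$ are negligible.

**Step 3: the magnetic term.** Identify vectors with covectors. The equation of motion of $h$ is $x''+dW+\iota_{x'}dA=0$. The orbits of $X$ solve it precisely when
$$\Phi+\iota_XdA=0\quad\text{along }S,\qquad\text{where }\Phi=\nabla_XX+dW. \tag{7}$$

We first solve the tangential part. Put $\lambda=x_1dx_2-x_2dx_1$, so that $X$ is dual to $\varphi\lambda$. Let $\beta$ be the average of the form $(F/\varphi)\lambda|_S$ under $X^t$. It is invariant and $\beta(X)=F|w|^2$, so $\iota_Xd\beta=-dE$. On $TS$ we therefore have
$$\Phi=\iota_Xd(\varphi\lambda)+dE=-\iota_Xd(\beta-\varphi\lambda).$$
Let $\pi$ be the analytic nearest-point retraction onto $S$. Near $S$, set
$$A_*=-\tfrac{1+\mu}2\lambda,\qquad A^0=A_*+\pi^*\big(\beta-(\varphi\lambda+A_*)|_S\big).$$
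Then $A^0$ restricts to $\beta-\varphi\lambda$ on $S$, and $A^0-A_*$ is negligible. The covector $\Phi+\iota_XdA^0$ annihilates $TS$, so
$$\Phi+\iota_XdA^0=\sum_{j\ge3}c_j\,d\nu_j$$
with $c_j$ analytic on $S$.

With the potential (6) and the form $A_*$, the equations of motion are
$$w''=i(1+\mu)w'+\mu w,\qquad x_j''=\mp\tfrac14(x_j-p_j)\quad(j\ge3). \tag{8}$$
The first has the solutions $e^{it}$ and $e^{i\mu t}$. In particular the circles $w=w_0e^{it}$, $x_j=p_j$ solve (8). Our data agree with these up to negligible terms, so the $c_j$ are negligible.

We now remove the $c_j$. Let $\bar c_j$ be the average of $c_j$ under $X^t$, and put
$$\chi_j=\frac1{2\pi}\int_0^{2\pi}t\,c_j\circ X^t\,dt,\qquad\gamma_j=d\chi_j+\frac{\bar c_j}{\varphi|w|^2}\,\lambda|_S .$$
Near a pole, $\bar c_j$ is an analytic function of $|w|^2$ that vanishes at $0$. Thus $\gamma_j$ is analytic and negligible. Integration by parts gives $X\chi_j=c_j-\bar c_j$, so $\gamma_j(X)=c_j$.

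Along $S$ we have $\iota_Xd(\nu_j\pi^*\gamma_j)=-c_j\,d\nu_j$. Hence $A^1=A^0+\sum\nu_j\pi^*\gamma_j$ satisfies (7).

Cut $A^1$ off away from the spheres and apply Lemma 4 to its components, with $G=(\sum\nu_j^2)^Q$ near each sphere. This gives an analytic form $A$ on $\mathbb T^m$ that satisfies (7), with $A-A_*$ negligible.

**Step 4: conclusion.** Let $\Sigma$ be the union of the graphs $\{(x,X+A):x\in S\}$. Property 1 follows from (7). Property 2 follows from (8) when $Q$ is large.

For property 3, apply Lemma 4 as in Step 3 to the functions $\nu_j$ and to the components of $(X+A)\circ\pi$. This gives global analytic functions $\tilde\nu_j$ and $\tilde Y_i$ with the same 1-jets along all the spheres. Take the functions $\tilde\nu_j(x)$ and $Y_i-\tilde Y_i(x)$. ∎

## 5. Proof of Theorem 2

Isochrony alone is not enough, because another mode could oscillate and detune the resonance. We prevent this by a small term that makes every other elliptic mode parametrically unstable as soon as the resonant mode is excited.

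Put $\kappa=(2+1/a)/\alpha$. Fix integers $n,N$ with
$$2n\ge\kappa(d+\tau),\qquad N\ge2n+2+1/a,$$
and take $h$ from Proposition 5.

### 5.1 Coordinates at an equilibrium

Choose linear coordinates $(z_0,\zeta_0)$ at $p$, adapted to the splitting in property 2:

* a complex coordinate $z_0$ with eigenvalue $i$, equal to $w$ on $T_p\Sigma$;
* a complex coordinate with eigenvalue $\lambda_j=i/2$ on each other elliptic plane, indexed by $j\in\mathcal E$;
* two real coordinates with eigenvalues $\lambda_j=\pm1/2$ on each hyperbolic plane.

Locally $\Sigma$ is an analytic graph $\zeta_0=\Gamma(z_0)$. Its orbits are $2\pi$-periodic and $e^{2\pi\lambda_j}\ne1$. Variation of constants therefore gives $\Gamma=O(|z_0|^{N+1})$.

On $\Sigma$, put $z=\frac1{2\pi}\int_0^{2\pi}e^{-it}z_0(t)\,dt$, where $z_0(t)$ is the orbit starting at $z_0$. Then $z'=iz$ on $\Sigma$, and $z=z_0+O(|z_0|^{N+1})$. Regard $z$ as a function of $z_0$, and put $\zeta=\zeta_0-\Gamma(z_0)$.

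In the coordinates $(z,\zeta)$, the nonlinear part of the vector field has order $N+1$ and vanishes on $\zeta=0$. With $r=|(z,\zeta)|$, this means
$$\{z,h\}=iz+O(r^N|\zeta|),\qquad\{\zeta_j,h\}=\lambda_j\zeta_j+O(r^N|\zeta|). \tag{9}$$
Also $w=z+O(|\zeta|+r^2)$. At $p$, Poisson brackets between different planes vanish, while $b=\{z,\bar z\}(p)$ and $b_j=\{\zeta_j,\bar\zeta_j\}(p)$, $j\in\mathcal E$, are nonzero.

### 5.2 The perturbation

For each equilibrium $p$ and each $j\in\mathcal E=\mathcal E_p$, choose a complex linear combination $\tilde\zeta_{p,j}$ of the functions in property 3 with the same differential as $\zeta_j$ at $p$. It vanishes on all of $\Sigma$, and near $p$ it equals $\zeta_j+O(r|\zeta|)$.

Choose a trigonometric polynomial $q_p(x)$ whose $(2n+1)$-jet is $|w|^{2n}\bar w$ at $p$ and zero at the other critical points. Put
$$P=\mathrm{Re}\sum_pq_p\sum_{j\in\mathcal E_p}\tilde\zeta_{p,j}^{\,2}.$$
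This function is globally analytic and quadratic in $Y$. Near $p$,
$$P=\mathrm{Re}\Big(|z|^{2n}\bar z\sum_{j\in\mathcal E}\zeta_j^2\Big)+O\big(r^{2n+2}|\zeta|^2+r^{2n}|\zeta|^3\big).$$
The remainder is a sum of monomials of the indicated orders with analytic coefficients, so it can be differentiated. The Poisson tensor is constant up to $O(r)$. Hence, up to errors $O\big(r^{2n}|\zeta|(r^2+|\zeta|)\big)$,
$$\{z,P\}=0,\qquad\{\zeta_j,P\}=b_j|z|^{2n}z\bar\zeta_j\ \ (j\in\mathcal E),\qquad\{\zeta_j,P\}=0\ \ (j\notin\mathcal E). \tag{10}$$

Let $g$ be a real trigonometric polynomial with $dg=dx_1$ at each critical point of $W$. Then $\{z,g\}=b/2+O(r)$. Fix $\sigma>0$ so that $A$, $W$ and the coefficients of $P$ extend holomorphically to $|\mathrm{Im}\,x_j|\le\sigma$. Take the Hamiltonian (5) with
$$\mathcal H=h+\varepsilon P+\eta\,g(x)\cos(k\cdot\theta).$$
It equals $H_M+f$, where
$$f=-\varepsilon A\cdot y+\varepsilon^2\big(\tfrac12|A|^2+W\big)+\varepsilon^3P(x,y/\varepsilon)+\varepsilon^2\eta\,g\cos(k\cdot\theta). \tag{11}$$
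Since $P$ is quadratic in $Y$, we have $\|f\|_\sigma=O(\varepsilon)$.

### 5.3 There is no torus

Suppose that $K$ is an $\omega$-torus with $[K]_\alpha\le L$. By Lemma 3 it lies near one equilibrium, and
$$\rho:=\|(z,\zeta)\|\le\varepsilon^a .$$
In particular $\rho^N\le\varepsilon\rho^{2n+2}$. Put
$$\Delta=\varepsilon\rho^{2n}\|\zeta\|\,(\rho^2+\|\zeta\|).$$
By (9) and (10),
$$Dz=iz+\eta\,\big(b/2+O(\rho)\big)\cos(k\cdot\theta)+O(\Delta), \tag{12}$$
$$D\zeta_j=\tfrac i2\zeta_j+\varepsilon b_j|z|^{2n}z\bar\zeta_j+O(\Delta+\eta)\qquad(j\in\mathcal E), \tag{13}$$
$$D\zeta_j=\pm\tfrac12\zeta_j+O(\Delta+\eta)\qquad(j\notin\mathcal E). \tag{14}$$

**Step 1: the torus is not contained in the sphere.** We have
$$\partial_\omega^2(k\cdot u)=\varepsilon^2\eta\,(Mk\cdot k)\,g\sin(k\cdot\theta)=O(\eta),$$
so (4) holds. The $k$-th Fourier coefficient of $Dz-iz$ is zero. Taking that coefficient in (12) gives
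$$\eta\le C\Delta . \tag{15}$$
In particular $\|\zeta\|>0$.

**Step 2: the torus is close to a single resonant mode.** By (15), all nonlinear and forcing terms in (12)–(14) are $O(\rho^{2n+2})$. Take $R=\rho^{-\kappa}$. Since $\varepsilon^{-1}\le\rho^{-1/a}$, we have $R\ge\rho^{-2}\varepsilon^{-1}\ge|k|$.

On the Fourier mode $l$, the linear parts of the three equations have the multipliers
$$\frac{i(l-k)\cdot\omega}\varepsilon,\qquad\frac{i(2l-k)\cdot\omega}{2\varepsilon},\qquad\frac{i\,l\cdot\omega}\varepsilon\mp\frac12 .$$
Since $k$ is primitive, $2l\ne k$. So for $|l|\le R$ all the multipliers have modulus at least $cR^{-\tau}$, except the first one at $l=k$.

The Hölder seminorm of $(z,\zeta)$ is at most $C/\varepsilon\le C\rho^{-1/a}$. By (2),
$$\|z-\hat z_ke^{ik\cdot\psi}\|+\|\zeta\|\le C\rho^{-1/a}R^{-\alpha}+CR^{d+\tau}\rho^{2n+2}\le C\rho^2 .$$
It follows that
$$|\hat z_k|\ge\rho/2,\qquad\Delta+\eta\le C\varepsilon\rho^{2n+2}\|\zeta\|. \tag{16}$$

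**Step 3: instability forces the torus into the sphere.** Follow the dense orbit $\psi=\omega t/\varepsilon$, on which $D=d/dt$ and $k\cdot\psi=t$. For $j\in\mathcal E$, put $\xi=e^{-it/2}\zeta_j$. By (13) and Step 2,
$$\xi'=\Lambda\bar\xi+O\big(\varepsilon\rho^{2n+2}\|\zeta\|\big),\qquad\Lambda=\varepsilon b_j|\hat z_k|^{2n}\hat z_k .$$
The real-linear map $\xi\mapsto\Lambda\bar\xi$ is symmetric, with eigenvalues $\pm|\Lambda|$, and $|\Lambda|\ge c\varepsilon\rho^{2n+1}$.

For real $\lambda\neq0$, a solution of the scalar equation $v'=\lambda v+F$ that is bounded on $\mathbb R$ satisfies $\sup|v|\le\sup|F|/|\lambda|$. Applying this in the two eigendirections gives $\|\zeta_j\|\le C\rho\|\zeta\|$. By (14) and (16), the same bound holds for $j\notin\mathcal E$.

Thus $\|\zeta\|\le C\rho\|\zeta\|$. Since $\rho\to0$, this forces $\zeta=0$ for large $|k|$, contradicting Step 1. ∎

**Remark.** The last term of (11) is smaller than every power of $\varepsilon$. Without it, each equilibrium of $h$ gives an exact torus with invertible normal linearization. So no normal form of finite order detects the destruction. For $d=1$, by contrast, a finite-order spectral condition guarantees continuation [SDPP].

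### 5.4 Proof of the Corollary

Let $\varepsilon_j=2^{-j}$, and let $B_j$ be the open ball in $y$-space with centre $\varepsilon_je_1$ and radius $\varepsilon_j/8$. Let $\chi_j\in C_c^\infty(B_j)$ equal one near the centre. With the functions $f_n$ of Theorem 2, put
$$F=-y_1+\sum_{j\ge1}\varepsilon_j^{-1}\chi_j(y)\,f_{n_j}(\theta,x,y-\varepsilon_je_1).$$
Choose $n_j$ so large that the $j$-th term has $C^j$-norm at most $2^{-j-2}$. Then $F$ is smooth.

Consider an $\omega$-torus of $H_M+\varepsilon_jF$, and put $y'=y-\varepsilon_je_1$. Outside the balls, $y$ is conserved and $\dot x=y'\ne0$. In $B_i$ with $i\ne j$, the velocity $\dot x_1$ never vanishes. So the torus lies in $B_j$, where the Hamiltonian is $H_M(I,y')+\chi_jf_{n_j}$ up to a constant.

There both $\langle y'\rangle$ and $\partial_\omega y'$ are $O(\|\chi_jf_{n_j}\|_{C^1})$. If $n_j$ is large and $[K]_\alpha\le j$, then (3) places the torus in the neighbourhood of the centre where $\chi_j=1$. For large $n_j$, this contradicts Theorem 2 with $L=j$. ∎

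## 6. Proof of Theorem 3

Adding free rotators preserves non-existence. We may therefore take $m=1$ in case (I) and $m=2$ in case (II).

We prove (a) and (b) together. For (a), take $\sigma=1$ and smooth functions for which the local formulas below are exact. All terms $O(\rho^N)$ are then absent. For (b), take $\alpha=1$ and
$$N>\max\{1+(d+2\tau)/a,\ 4\sigma/s\},$$
and replace the smooth functions by $C^2$-close trigonometric polynomials with the same $(N+2)$-jets at the critical points. Note that the Fourier bound in (b) implies a bound on $[K]_1$.

### 6.1 Case (I)

Let $W$ be a Morse function on $\mathbb T$ whose critical points are $0$ and $\pi$. Choose $W$ and a function $q$ on $\mathbb T$ so that
$$W'=x,\ \ q'=0\ \text{ near }0,\qquad W'=-(x-\pi),\ \ q'=\sqrt2\ \text{ near }\pi .$$
Then $q'^2+W''=1$ at both points. Let $e\in\mathbb R^d$ be a unit vector orthogonal to $k$, and put
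$$H=\omega\cdot I+\tfrac12|I+\varepsilon q(x)e|^2+\tfrac12y^2+\varepsilon^2\big(W(x)+\eta\sin x\cos(k\cdot\theta)\big).$$
This is an $O(\varepsilon)$ perturbation of $H_{\mathrm{Id}}$.

Suppose that an $\omega$-torus with the stated bound exists. The quantity $e\cdot I$ is conserved, and averaging the equation for $e\cdot\theta$ gives $e\cdot I=-\varepsilon\langle q(x)\rangle$. Hence
$$D^2x=-q'(x)\big(q(x)-\langle q(x)\rangle\big)-W'(x)-\eta\cos x\cos(k\cdot\theta).$$
Since $e\perp k$, we also have $\partial_\omega^2(k\cdot u)=O(\eta)$, so (4) holds.

As $D^2x$ is bounded, (3) gives $\operatorname{osc}x\le C\varepsilon^{8a}$. Averaging the equation gives the same bound for $W'(\langle x\rangle)$. So for $p=0$ or $p=\pi$, the function $\xi=x-p$ satisfies $\rho:=\|\xi\|\le\varepsilon^a$ and
$$D^2\xi+\xi-q'(p)^2\langle\xi\rangle=\mp\eta\,(1+O(\rho))\cos(k\cdot\theta)+O(\rho^N).$$
The $k$-th Fourier coefficient of the left side vanishes. In (a) this is already a contradiction. In (b) it gives
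$$\eta\le C\rho^N . \tag{17}$$

In (b), the right side is therefore $O(\rho^N)$. The multiplier on the left is $\pm1$ at $l=0$. For $0<|l|<|k|$ it is $1-(l\cdot\omega/\varepsilon)^2$, which has modulus at least $c|k|^{-2\tau}$. For $|l|\ge|k|$ we use the assumed Fourier decay. This gives
$$\rho\le C|k|^{d+2\tau}\rho^N+Ce^{-s|k|/4}. \tag{18}$$
Since $|k|\le C\rho^{-1/a}$, the first term on the right is $o(\rho)$. Then (17) gives $e^{-\sigma|k|}\le Ce^{-Ns|k|/4}$, which is false for large $|k|$. ∎

### 6.2 Case (II)

Rapidly oscillating potentials produce an effective magnetic force, as Kirillov and Levi [KL] and Cox and Levi [CL] showed. We use an exact version of this effect.

**The potential.** Let $\delta=\sqrt\varepsilon$. For functions $\phi_1,\phi_2$ on $\mathbb T^2$, put $\phi=\phi_1(\xi)\cos\theta_1+\phi_2(\xi)\sin\theta_1$, and substitute $x=\xi+\delta\nabla\phi$. Write $\phi_t=\omega_1\partial_{\theta_1}\phi$.

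Modulo exact forms in $\xi$, the 1-form $\nabla\phi_t\cdot d\nabla\phi$ equals the time-independent form
$$A=\omega_1\nabla\phi_2\cdot d\nabla\phi_1 .$$
Expanding the kinetic energy therefore gives
$$\tfrac12|\dot x|^2=\tfrac12|(1+\delta\nabla^2\phi)\dot\xi|^2+\varepsilon A\cdot\dot\xi+U+\tfrac d{dt}\chi .$$
Here $U$ and $\chi$ are $O(\delta)$ functions of $(\theta_1,\xi)$, and in (b) they are trigonometric polynomials. Define
$$f(\theta,x)=U(\theta_1,\xi)+\varepsilon^2\big(W(\xi)+\eta\sin\xi_1\cos(k\cdot\theta)\big).$$
In (b), the substitution is holomorphically invertible on any fixed strip once $\delta$ is small. So $f=O(\delta)$ in the required topology in both (a) and (b).

Dropping the total derivative from the Lagrangian turns Newton's equation into the system (5), with $M=0$ and
$$\mathcal H=\tfrac12\big|(1+\delta\nabla^2\phi)^{-1}(Y-A)\big|^2+W+\eta\sin\xi_1\cos(k\cdot\theta).$$

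**The local data.** Let $W$ be a Morse function with critical set $\{0,\pi\}^2$, consisting of a minimum, two saddles and a maximum. In coordinates centred at each critical point, require
$$W=\text{const}+\tfrac12(\kappa_1\xi_1^2+\kappa_2\xi_2^2),\qquad\phi_1=\tfrac12(\xi_1^2-\xi_2^2),\qquad\phi_2=\frac b{2\omega_1}\xi_1\xi_2,$$
with $\kappa_i=\pm\kappa$. Each critical point has its own parameters $\kappa,b>0$, and we let $W,\phi_2$ depend affinely on them.

Locally $A=\frac b2(\xi_2d\xi_1-\xi_1d\xi_2)$. For $\delta=\eta=0$, the characteristic polynomial at the equilibrium is
$$\lambda^4+(b^2+\kappa_1+\kappa_2)\lambda^2+\kappa_1\kappa_2 .$$
Take $\kappa=\frac12$, and take $b^2=\frac14,\frac34,\frac94$ at the minimum, the saddles and the maximum respectively. The polynomial becomes $(\lambda^2+1)(\lambda^2\pm\frac14)$. Near these values, the map from $(\kappa,b)$ to its two coefficients is a local diffeomorphism.

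For $\delta\ne0$ and $\eta=0$, the linearized system has the form $\dot Z=\delta^2\mathcal L(\theta_1,\delta,\kappa,b)Z$. By Floquet's theorem, a periodic change of variables $1+O(\delta^2)$ reduces it to $DZ=\Lambda Z$. The matrix $\Lambda$ is the logarithm of the monodromy, divided by $\delta^2$ times the period. It is Hamiltonian and analytic in $(\delta,\kappa,b)$, including at $\delta=0$. By the implicit function theorem, we can change $(\kappa,b)$ by $O(\delta)$ so that its characteristic polynomial is still exactly $(\lambda^2+1)(\lambda^2\pm\frac14)$.

**There is no torus.** Suppose that an $\omega$-torus with one of the stated bounds exists. The function $u$ is constant, so (4) holds. Lemma 3 applies to $(\xi,Y)$ and places the torus near one equilibrium.

Let $Z_j$ be eigencoordinates of $\Lambda$ there, and put $\rho=\|Z\|$. Under a Hölder bound, $\rho\le\varepsilon^a$. If we know only that $\operatorname{osc}x\le c_0\le1$, then $\rho\le C\sqrt{c_0}+o(1)$. The equations are
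$$DZ_j=\lambda_jZ_j+\eta\,\big(c_j+O(\rho+\delta)\big)\cos(k\cdot\theta)+O(\rho^N),\qquad\lambda_1=i .$$
Here $c_1\ne0$. Indeed, $c_1$ is proportional to the $\xi_1$-component of the mode of frequency one, and that component is nonzero because $b\ne0$.

Take the $k$-th Fourier coefficient of the first equation. In (a) this gives a contradiction, provided $c_0$ is small. In (b) it gives (17).

In (b), the functions $Z_j$ are holomorphic and $O(1/\varepsilon)$ on $|\mathrm{Im}\,\psi_j|\le s/2$. The multipliers $i\,l\cdot\omega/\varepsilon-\lambda_j$ have modulus at least $c|k|^{-\tau}$ for $|l|<|k|$. So (18) holds too, and we conclude as in case (I). ∎
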